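\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem0}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Bishop--Phelps and Lindenstrauss theorems]{On the Bishop--Phelps and Lindenstrauss theorems for polynomials and holomorphic functions}
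\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two denseness problems for norm-attaining nonlinear mappings. First, the Bishop--Phelps theorem fails for scalar-valued holomorphic functions: for a suitable equivalent norm on $\ell_2\oplus c_0$, there is a $2$-homogeneous polynomial of norm one whose distance to every norm-attaining holomorphic function is at least $1/2-\eps$. Second, the Lindenstrauss theorem holds without any hypothesis. For arbitrary Banach spaces $E$ and $F$, the mappings whose Aron--Berner extensions attain their norms are dense in each of the following spaces:
\begin{itemize}
\item[(i)] the $N$-homogeneous polynomials from $E$ into $F$;
\item[(ii)] the polynomials of degree at most $N$ from $E$ into $F$;
\item[(iii)] the uniformly continuous holomorphic mappings from $B_E$ into $F$.
\end{itemize}
Beyond degree two, the known general results required $E^*$ to be separable and to have the approximation property. Our proof rests on a variational principle, valid in every Banach space, in which a mapping is perturbed by its own compositions with affine contractions.
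\end{abstract}

\maketitle

\section{Introduction}

By James' theorem, every non-reflexive Banach space carries a functional which does not attain its norm. By the Bishop--Phelps theorem \cite{BP}, such functionals never fill an open set. Both facts have shaped the theory of norm-attaining mappings. On the side of existence, Dantas, Jung and Mart\'inez-Cervantes \cite{DJM}, extending work of Holub \cite{H} and Mujica \cite{Mu}, proved the following: if $E$ is reflexive and the pair $(E,F)$ has the bounded compact approximation property, then there is a non-norm-attaining operator from $E$ into $F$ exactly when there is a non-compact one. Results of this type are now available for polynomials \cite{Ju,GLM} and for adjoints and second adjoints \cite{DJM2}.

These theorems produce one mapping which does not attain its norm. We are concerned here with the existence of a whole open set of them. For operators the answer goes back to Lindenstrauss \cite{L}: such open sets exist, but they disappear on passing to the bidual, because the operators whose second adjoints attain their norms are always dense. In the nonlinear theory, the role of the second adjoint is played by the Aron--Berner extension, and the corresponding questions are the following.

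\begin{center}
{\it Are the norm-attaining holomorphic functions on the unit ball of a Banach space always dense? Are the polynomials, or the holomorphic functions, whose Aron--Berner extensions attain their norms always dense?}
\end{center}

Let us collect the main partial answers. We write $\Pol(^NE;F)$ for the $N$-homogeneous polynomials and $\A_u(B_E;F)$ for the uniformly continuous holomorphic mappings on the unit ball, and we omit $F$ in the scalar case. The remaining notation is explained in Section \ref{preliminaries}.

\begin{theorem0}[\cite{AAGM,ArGM,CLM,CM}] Let $E$ be a Banach space.
\begin{itemize}
\setlength\itemsep{0.3em}
\item[(a)] If $E$ is complex and has the Radon--Nikod\'ym property, then the norm-attaining functions are dense in $\A_u(B_E)$.
\item[(b)] The polynomials whose Aron--Berner extensions attain their norms are dense in $\Pol(^2E)$.
\item[(c)] If $E^*$ is separable and has the approximation property, and $F$ is a dual space, then the mappings whose Aron--Berner extensions attain their norms are dense in $\Pol(^NE;F)$ for every $N$ and, in the complex case, in $\A_u(B_E;F)$.
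\end{itemize}
\end{theorem0}

\noindent
A vector-valued version of (b) is due to Choi, Lee and Song \cite{CLS}, and the analogue of (b) for multilinear mappings of any order is due to Acosta, Garc\'ia and Maestre \cite{AcGM}. In the negative direction, norm-attaining polynomials need not be dense when the degree is fixed or bounded \cite{AAP,JP,AAGM}, and there is a counterexample in $\A_u(B_{c_0};F)$ for a particular space $F$ \cite{CM}. To the best of our knowledge, the first question has remained open for scalar-valued functions, and the second one has remained open even for scalar-valued polynomials of degree three. We answer both.

The counterexamples of bounded degree rely on the presence of small analytic discs in the unit sphere. A norm-attaining polynomial is constant on one of these discs, and hence on an entire complex line. This gives little information once the degree is free, since the line soon leaves the ball. We construct instead a ball in which every point lies in a \emph{long} and thin analytic disc, along which a fixed polynomial decreases almost to zero. Below, $\A_b(B_E;F)\supseteq\A_u(B_E;F)$ is the space of bounded continuous mappings on $B_E$ which are holomorphic in the interior.

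\begin{maintheorem}\label{theoremA}
Let $E$ be a complex Banach space with a complemented subspace isomorphic to $\ell_2\oplus c_0$, and let $0<\eps<1/2$. Then there are an equivalent norm on $E$ and $P\in\Pol(^2E)$ with $\|P\|=1$ such that the following holds for every complex Banach space $F$ and every norm-attaining $f\in\A_b(B_E;F)$.
\begin{itemize}
\setlength\itemsep{0.3em}
\item[(a)] $f$ attains its norm at some point $x$ with $|P(x)|\leq\eps$.
\item[(b)] $\|f-P(\cdot)y\|\geq(1-\eps)/2$ for every $y\in S_F$.
\end{itemize}
In particular, the norm-attaining functions are dense neither in $\A_u(B_E)$, nor in $\A_b(B_E)$, nor in the space of all polynomials on $E$.
\end{maintheorem}

We turn to the second question. The proof of item (c) in the theorem quoted above uses an integral representation for the duality between polynomials and tensor products, and this is where the hypotheses on $E^*$ come in. Our argument avoids tensor products. The difficulty is that a polynomial may be almost maximal along a sequence and yet be small at averages of its terms, and it is the averages which determine the Aron--Berner extension. As in James' work and in \cite{DJM}, one therefore has to control convex hulls.

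\begin{definition}\label{convexlynorming}
Let $f\colon B_E\to F$ be bounded. A sequence $(x_n)$ in $B_E$ is \emph{convexly norming} for $f$ if there is $y^*\in S_{F^*}$ such that
\[
\lim_{n\to\infty}\ \inf\big\{\re y^*(f(x)) : x\in\co\{x_k:k\geq n\}\big\}=\|f\|.
\]
\end{definition}

We show that every Lipschitz mapping has an arbitrarily small perturbation with a convexly norming sequence, and that the perturbation can be chosen to preserve degree and homogeneity (see Proposition \ref{principle}). This yields the polynomial Lindenstrauss theorem in full generality. Here $\Pol_N(E;F)$ denotes the polynomials of degree at most $N$, and $\widetilde Q$ is the Aron--Berner extension of $Q$.

\begin{maintheorem}\label{theoremB}
Let $E$ and $F$ be real or complex Banach spaces and let $N\in\N$. For every $P\in\Pol(^NE;F)$ and $\eps>0$ there are $Q\in\Pol(^NE;F)$, $z\in B_{E^{**}}$ and $y^*\in S_{F^*}$ such that
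\[
\|Q-P\|<\eps\qquad\text{and}\qquad\langle\widetilde Q(z),y^*\rangle=\|\widetilde Q\|=\|Q\|.
\]
In particular, $\widetilde Q$ attains its norm. The same is true with $\Pol_N(E;F)$ in place of $\Pol(^NE;F)$.
\end{maintheorem}

For $N=1$ this is Zizler's refinement \cite{Z} of the Lindenstrauss theorem. As an application, the open sets found in Theorem \ref{theoremA} always disappear in the bidual.

\begin{maintheorem}\label{theoremC}
Let $E$ and $F$ be complex Banach spaces. The polynomials whose Aron--Berner extensions attain their norms are dense in $\A_u(B_E;F)$.
\end{maintheorem}

The picture for a polynomial $P$ is thus the following. The right-hand column tells whether the polynomials with the given property are dense among all polynomials.
\[
\begin{array}{ccl}
\boxed{P\text{ attains its norm}} &\quad& \text{not always (Theorem \ref{theoremA})}\\[2pt]
\Downarrow\\[2pt]
\boxed{P\text{ has a convexly norming sequence}} && \text{always (Proposition \ref{principle})}\\[2pt]
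\Downarrow\\[2pt]
\boxed{\widetilde P\text{ attains its norm}} && \text{always (Theorem \ref{theoremB})}
\end{array}
\]

Several ideas are borrowed. The use of flat pieces of the sphere to prevent norm attainment goes back to \cite{L,AAP}, and so does, in the case of \cite{L}, the scheme of successive small perturbations. Our perturbations are in the spirit of the smooth variational principle of Borwein and Preiss \cite{BoP} and of the renormings of Odell and Schlumprecht \cite{OS}, where a norm is combined with its own translates. The passage from convex hulls to the bidual is the averaging argument of Davie and Gamelin \cite{DG}.

\section{Preliminaries}\label{preliminaries}

All Banach spaces are non-zero. They may be real or complex, except that they are complex whenever holomorphic mappings are involved. We write $B_E$ and $S_E$ for the closed unit ball and the unit sphere of $E$, and $\co(K)$ for the convex hull of a set $K$. For a bounded mapping $f\colon B_E\to F$ we put $\|f\|:=\sup_{x\in B_E}\|f(x)\|$, and we say that $f$ \emph{attains its norm} if this supremum is a maximum.

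A (continuous) $N$-homogeneous polynomial is a mapping of the form $P(x)=A(x,\dots,x)$, where $A\colon E^N\to F$ is continuous, symmetric and $N$-linear. A polynomial of degree at most $N$ is a sum of $d$-homogeneous polynomials with $0\leq d\leq N$. The spaces $\Pol(^NE;F)$ and $\Pol_N(E;F)$ are complete for the norm above, and their elements are Lipschitz on $B_E$.

The space $\A_b(B_E;F)$ consists of the bounded continuous mappings from $B_E$ into $F$ which are holomorphic on the open unit ball, and $\A_u(B_E;F)$ is its subspace of uniformly continuous mappings. The polynomials are dense in $\A_u(B_E;F)$. Indeed, if $f$ belongs to this space, then $f(\rho\,\cdot)\to f$ uniformly as $\rho\uparrow1$, and the Taylor series of $f(\rho\,\cdot)$ converges uniformly on $B_E$ for each $\rho<1$. We refer to \cite{Di} for background.

Let us recall the Aron--Berner extension \cite{AB}. Given a continuous symmetric $d$-linear form $A$ on $E$, extend it to $E^{**}$ by weak$^*$ continuity, one variable at a time, from the last to the first. The resulting $d$-linear form $\widetilde A$ has the same norm as $A$, and
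\begin{equation}\label{separate}
z_j\longmapsto\widetilde A(x_1,\dots,x_{j-1},z_j,z_{j+1},\dots,z_d)\quad\text{is weak$^*$ continuous}
\end{equation}
whenever $x_1,\dots,x_{j-1}\in E$ and $z_{j+1},\dots,z_d\in E^{**}$. If $p(x)=A(x,\dots,x)$, we put $\widetilde p(z):=\widetilde A(z,\dots,z)$. A general scalar polynomial is extended term by term. For an $F$-valued polynomial $P$, the extension $\widetilde P\colon E^{**}\to F^{**}$ is defined by
\[
\langle\widetilde P(z),y^*\rangle:=\widetilde{y^*\circ P}(z)\qquad(z\in E^{**},\ y^*\in F^*).
\]
It is the second adjoint when $P$ is linear. Davie and Gamelin \cite{DG} proved that $\|\widetilde P\|=\|P\|$; this also follows from Lemma \ref{averaging} below and Goldstine's theorem. Hence $P\mapsto\widetilde P$ extends to an isometry from $\A_u(B_E;F)$ into $\A_u(B_{E^{**}};F^{**})$.

\section{The Results}\label{results}

We prove Theorems \ref{theoremA}, \ref{theoremB} and \ref{theoremC} in this order. The proof of Theorem \ref{theoremA} starts from a convex set in the complex space $\ell_2$ which contains many long real segments. Let $(e_n)$ be the unit vector basis, and put
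\[
q(h):=\sum_{n=1}^\infty h_n^2,\qquad D:=\big\{h\in\ell_2:\|h\|_2^2+|q(h)|\leq2\big\}.
\]
The set $D$ is the unit ball of the Taylor complexification of real Hilbert space (see \cite{MST}).

\begin{lemma}\label{segments}
The set $D$ is absolutely convex, weakly compact and contained in $\sqrt2B_{\ell_2}$. Moreover, for $h\in D$ and $n\in\N$ the following hold.
\begin{itemize}
\setlength\itemsep{0.3em}
\item[(i)] $h-h_ne_n\in D$.
\item[(ii)] If $h_n=0$, then there are $r\in[0,1]$ and $\zeta\in\C$ with $|\zeta|=1$ such that $h+s\zeta e_n\in D$ for $0\leq s\leq r$, and $q(h+r\zeta e_n)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\zeta|=1$ we have $2\|\re(\zeta h)\|_2^2=\|h\|_2^2+\re(\zeta^2q(h))$, where the real part of a vector is taken coordinatewise. Thus
\[
D=\big\{h\in\ell_2:\|\re(\zeta h)\|_2\leq1\text{ whenever }|\zeta|=1\big\}.
\]
This shows that $D$ is closed and absolutely convex, and it proves (i). Clearly $D\subseteq\sqrt2B_{\ell_2}$, so $D$ is weakly compact.

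For (ii), write $q(h)=-\zeta^2r^2$ with $|\zeta|=1$ and $r\geq0$. Since $|q(h)|\leq\|h\|_2^2$, we have $r\leq1$. For $0\leq s\leq r$,
\[
\|h+s\zeta e_n\|_2^2=\|h\|_2^2+s^2\qquad\text{and}\qquad q(h+s\zeta e_n)=-\zeta^2(r^2-s^2).
\]
Hence $\|\cdot\|_2^2+|q(\cdot)|$ is constant on this segment, and $q$ vanishes at its endpoint.
\end{proof}

To turn these segments into analytic discs, we add to $D$ a small Hilbert cube. This gives a little room in all complex directions at each coordinate where the cube is not fully used. The summand $c_0$ will ensure that such a coordinate always exists.

\begin{proposition}\label{discs}
Let $0<\eps<1/2$. There are an equivalent norm on $\ell_2\oplus c_0$, with closed unit ball $B$, and a $2$-homogeneous polynomial $P$ of norm one with the following property. For every $x\in B$ there are $a\in\ell_2\oplus c_0$, $r\geq0$ and a connected open set $\Omega\subseteq\C$ containing $0$ and $r$ such that
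\[
x+\lambda a\in B\quad\text{for all }\lambda\in\Omega,\qquad\text{and}\qquad|P(x+ra)|\leq\eps.
\]
\end{proposition}

\begin{proof}
Put $\delta:=\eps/7$. Split $\N$ into consecutive finite intervals $I_k$ whose cardinalities $m_k$ satisfy $\sum_k1/m_k\leq\delta^2$, and let
\[
W:=\big\{w\in\ell_2:|w_n|\leq1/m_k\text{ for all }k\in\N\text{ and }n\in I_k\big\}.
\]
This set is absolutely convex and compact, and $W\subseteq\delta B_{\ell_2}$.

Let $\Gamma$ be the disjoint union of the finite sets $\Gamma_k:=\{-1,1\}^{I_k}$, and identify $c_0$ with $c_0(\Gamma)$. For $v\in\ell_2$ define a function $Jv$ on $\Gamma$, possibly unbounded, by
\[
(Jv)(\sigma):=\sum_{n\in I_k}\sigma_nv_n\qquad(\sigma\in\Gamma_k).
\]
Taking for $\sigma$ the signs of the real parts of the $v_n$, and then those of the imaginary parts, we get
\begin{equation}\label{ellone}
\sum_{n\in I_k}|v_n|\leq2\max_{\sigma\in\Gamma_k}|(Jv)(\sigma)|.
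\end{equation}
If $n\in I_k$, then $Je_n$ takes the values $\pm1$ on $\Gamma_k$ and vanishes elsewhere.

Define $B$ as the set of all $(u,y)\in\ell_2\oplus c_0(\Gamma)$ such that $\|y\|_\infty\leq2$ and there is $v\in D+W$ with
\begin{equation}\label{witness}
\|u-v\|_2\leq\delta\qquad\text{and}\qquad\sup_{\sigma\in\Gamma}|y(\sigma)-(Jv)(\sigma)|\leq\delta.
\end{equation}
We call such a $v$ a \emph{witness} for $(u,y)$. The set $B$ is bounded and absolutely convex. It is a neighborhood of the origin, since $0$ is a witness whenever $\|u\|_2\leq\delta$ and $\|y\|_\infty\leq\delta$. It is also closed. Indeed, $D+W$ is weakly compact, so the witnesses of a convergent sequence in $B$ have a weakly convergent subsequence, and the inequalities \eqref{witness} pass to the limit because each functional $v\mapsto(Jv)(\sigma)$ is continuous. Therefore $B$ is the closed unit ball of an equivalent norm.

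Put $P_0(u,y):=q(u)$ and $P:=P_0/\|P_0\|$. Since $e_1\in D$ is a witness for $(e_1,Je_1)$, we have $\|P_0\|\geq1$, and so $|P|\leq|P_0|$.

Now fix $x=(u,y)\in B$ and a witness $v=h+w$, where $h\in D$ and $w\in W$. As $y\in c_0(\Gamma)$, there is $k$ such that $|y|\leq\delta$ on $\Gamma_k$. By \eqref{ellone} and \eqref{witness},
\[
\sum_{n\in I_k}|v_n|\leq4\delta\leq\frac12.
\]
So we can fix $n\in I_k$ with $|v_n|\leq1/(2m_k)$. Replace $h_n$ by $0$ and $w_n$ by $v_n$. This does not change $v$, and we still have $h\in D$, by Lemma \ref{segments}(i), and $w\in W$. Thus we may assume that
\[
h_n=0\qquad\text{and}\qquad|w_n|\leq\frac1{2m_k}.
\]
Take $r$ and $\zeta$ from Lemma \ref{segments}(ii), and set
\[
a:=\zeta(e_n,Je_n),\qquad\Omega:=\Big\{s+\beta:s\in[0,r],\ \beta\in\C,\ |\beta|<\frac1{2m_k}\Big\}.
\]
Let $\lambda=s+\beta\in\Omega$. Then
\[
v+\lambda\zeta e_n=(h+s\zeta e_n)+(w+\beta\zeta e_n)\in D+W.
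\]
This vector satisfies \eqref{witness} for the point $x+\lambda a$, because the two differences there are unchanged. The second component of $x+\lambda a$ agrees with $y$ outside $\Gamma_k$, and on $\Gamma_k$ its modulus is at most $\delta+|\lambda|\leq\delta+3/2\leq2$. Hence $x+\lambda a\in B$.

Finally, the first component of $x+ra$ is $h'+b$, where $h':=h+r\zeta e_n$ and $b:=(u-v)+w$. We have $q(h')=0$, $\|h'\|_2\leq\sqrt2$ and $\|b\|_2\leq2\delta$. Consequently,
\[
|P(x+ra)|\leq|q(h'+b)|\leq2\|h'\|_2\|b\|_2+\|b\|_2^2\leq4\sqrt2\,\delta+4\delta^2\leq\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremA}]
Up to isomorphism, $E=E_0\oplus G$, where $E_0$ is $\ell_2\oplus c_0$ with the norm of Proposition \ref{discs} and $G$ is possibly trivial. Give $E$ the norm of $E_0\oplus_\infty G$ and compose $P$ with the projection onto $E_0$. Then $\|P\|=1$, and the conclusion of Proposition \ref{discs} holds at every point of $B_E$, with $a\in E_0$.

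Suppose that $f\in\A_b(B_E;F)$ attains its norm at $x_0\in B_E$, and choose $y^*\in S_{F^*}$ with $y^*(f(x_0))=\|f\|$. Take $a$, $r$ and $\Omega$ corresponding to $x_0$, and put
\[
\varphi(\lambda):=y^*\big(f(x_0+\lambda a)\big)\qquad(\lambda\in\Omega).
\]
For $0<\rho<1$, the functions $\lambda\mapsto y^*(f(\rho(x_0+\lambda a)))$ are holomorphic on $\Omega$. They are uniformly bounded and converge pointwise to $\varphi$ as $\rho\uparrow1$, so $\varphi$ is holomorphic by Montel's theorem. Its modulus has a maximum at $0$, and hence $\varphi$ is constant. Thus $f$ also attains its norm at $x:=x_0+ra$, which proves (a).

For $y\in S_F$, evaluation at $x$ gives $\|f-P(\cdot)y\|\geq\|f\|-\eps$. The triangle inequality gives $\|f-P(\cdot)y\|\geq1-\|f\|$. Adding these inequalities we obtain (b).
\end{proof}

We now move on to Theorem \ref{theoremB}, whose main ingredient is the variational principle below. The idea is the following. If $f$ almost attains its norm at $x_1$, we replace a small part of $f$ by an average of the mappings $x\mapsto f((1-t)x+tx_1)$. This does not change the value at $x_1$ and does not increase the norm. Moreover, the new mapping can be almost maximal at a point $x$ only if $f$ is almost maximal on the whole segment from $x$ to $x_1$. Repeating the step, we pass from segments to convex hulls.

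\begin{proposition}\label{principle}
Let $E$ and $F$ be Banach spaces, let $f\colon B_E\to F$ be Lipschitz with $\|f\|=1$, and let $0<\eps\leq1/2$. Then there is a Lipschitz mapping $g\colon B_E\to F$ with $\|g-f\|\leq\eps$ which has a convexly norming sequence. If $f$ belongs to $\Pol_N(E;F)$ or to $\Pol(^NE;F)$, where $N\geq1$, then $g$ can be chosen in the same space.
\end{proposition}

\begin{proof}
We treat two cases together. In the \emph{homogeneous case}, $f\in\Pol(^NE;F)$ and we look for $g\in\Pol(^NE;F)$. The \emph{affine case} covers the other assertions.

Let $L\geq1$ be a Lipschitz constant for $f$. Put $\eps_n:=2^{-n-1}\eps$ and $\eta_1:=1$, and define recursively
\[
\rho_n:=\Big(\frac{\eta_n}{7L}\Big)^2,\qquad m_n:=\Big\lceil\frac{2L}{\rho_n}\Big\rceil,\qquad\eta_{n+1}:=\frac{\eps_n\rho_n}{4(m_n+1)}.
\]
Then $\eta_{n+1}\leq\eta_n/2$ and $\rho_n\leq1/49$ for every $n$.

\medskip\noindent\emph{Step 1: the perturbations.} Put $f_1:=f$. Suppose that $f_n$ has been defined, write $M_n:=\|f_n\|$, and choose $x_n\in B_E$ with
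\begin{equation}\label{choice}
\|f_n(x_n)\|\geq M_n-\eta_{n+1}.
\end{equation}
In the affine case, let $\phi_n$ be the constant function $1$ on $E$. In the homogeneous case, $f_n$ will be $N$-homogeneous, so we may take $x_n\in S_E$. If $n\geq2$, we multiply $x_n$ by a scalar of modulus one so that $\phi_{n-1}(x_n)\geq0$, which does not affect \eqref{choice}. We then choose $\phi_n\in S_{E^*}$ with $\phi_n(x_n)=1$. In both cases, define
\[
S_{n,t}(x):=(1-t)x+t\phi_n(x)x_n\qquad(x\in E,\ 0\leq t\leq1)
\]
and
\begin{equation}\label{recursion}
f_{n+1}:=(1-\eps_n)f_n+\frac{\eps_n}{m_n+1}\sum_{j=0}^{m_n}f_n\circ S_{n,j/m_n}.
\end{equation}

Each $S_{n,t}$ is an affine $1$-Lipschitz mapping which sends $B_E$ into itself and fixes $x_n$. In the homogeneous case it is linear. It follows that every $f_n$ is $L$-Lipschitz on $B_E$, and that \eqref{recursion} preserves $\Pol_N(E;F)$ and, in the homogeneous case, $\Pol(^NE;F)$. Since $f_{n+1}(x_n)=f_n(x_n)$, we also have
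\begin{equation}\label{norms}
M_n-\eta_{n+1}\leq M_{n+1}\leq M_n\leq1.
\end{equation}
Furthermore, $\|f_{n+1}-f_n\|\leq2\eps_n$ and $\sum_n2\eps_n=\eps$. Hence $M_n\geq1/2$ for all $n$, and $(f_n)$ converges uniformly to an $L$-Lipschitz mapping $g$ with $\|g-f\|\leq\eps$. By completeness, $g$ lies in the required space of polynomials whenever $f$ does. It remains to prove that $(x_n)$ is convexly norming for $g$.

\medskip\noindent\emph{Step 2: from points to segments.} We claim that, for $x\in B_E$ and $y^*\in B_{F^*}$, the inequality $\re y^*(f_{n+1}(x))\geq M_{n+1}-\eta_{n+1}$ implies
\begin{equation}\label{segment}
\re y^*\big(f_n(S_{n,t}(x))\big)\geq M_n-\rho_n\qquad\text{for all }t\in[0,1].
\end{equation}
Indeed, \eqref{norms} gives $M_n-\re y^*(f_{n+1}(x))\leq2\eta_{n+1}$. By \eqref{recursion}, the left-hand side of this inequality is a convex combination of non-negative numbers, in which $M_n-\re y^*(f_n(S_{n,j/m_n}(x)))$ has weight $\eps_n/(m_n+1)$. Therefore
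\[
M_n-\re y^*\big(f_n(S_{n,j/m_n}(x))\big)\leq\frac{2\eta_{n+1}(m_n+1)}{\eps_n}=\frac{\rho_n}2\qquad(0\leq j\leq m_n).
\]
Given $t\in[0,1]$, choose $j$ with $|t-j/m_n|\leq1/(2m_n)$. Then $\|S_{n,t}(x)-S_{n,j/m_n}(x)\|\leq1/m_n$, and \eqref{segment} follows because $L/m_n\leq\rho_n/2$.

\medskip\noindent\emph{Step 3: from segments to convex hulls.} Fix $p\in\N$ and choose $y_p^*\in S_{F^*}$ with $y_p^*(f_p(x_p))=\|f_p(x_p)\|$. For $n\leq p$, write $C_{n,p}:=\co\{x_n,\dots,x_p\}$. We prove by downward induction on $n$ that
\begin{equation}\label{hull}
\re y_p^*(f_n(x))\geq M_n-\eta_n\qquad\text{for all }x\in C_{n,p}.
\end{equation}
For $n=p$ this follows from \eqref{choice}. Let $n<p$ and assume \eqref{hull} for $n+1$. By Step 2, inequality \eqref{segment} holds with $y^*=y_p^*$ for every $x\in C_{n+1,p}$. Let us check that
\begin{equation}\label{phase}
|\phi_n(x)-1|\leq6\sqrt{\rho_n}\qquad\text{for all }x\in C_{n+1,p}.
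\end{equation}
This is trivial in the affine case. In the homogeneous case, $f_n(S_{n,1}(x))=\phi_n(x)^Nf_n(x_n)$, so \eqref{segment} with $t=1$ yields
\[
1\geq|\phi_n(x)|\geq|\phi_n(x)|^N\geq1-\frac{\rho_n}{M_n}\geq1-2\rho_n\qquad\text{for all }x\in C_{n+1,p}.
\]
Given $x\in C_{n+1,p}$, put $\alpha:=\phi_n(x)$ and $\beta:=\phi_n(x_{n+1})\geq0$. Applying the last estimate to $x_{n+1}$ and to $(x+x_{n+1})/2$, we get $1-2\rho_n\leq\beta\leq1$ and $|\alpha+\beta|\geq2(1-2\rho_n)$. Thus
\[
|\alpha-\beta|^2=2|\alpha|^2+2|\beta|^2-|\alpha+\beta|^2\leq4-4(1-2\rho_n)^2\leq16\rho_n.
\]
So $|\alpha-1|\leq4\sqrt{\rho_n}+2\rho_n\leq6\sqrt{\rho_n}$, which is \eqref{phase}.

Every point of $C_{n,p}$ has the form $(1-t)x+tx_n$ with $x\in C_{n+1,p}$ and $t\in[0,1]$. By \eqref{phase}, its distance to $S_{n,t}(x)$ is at most $6\sqrt{\rho_n}$. Using \eqref{segment} once more, we obtain
\begin{align*}
\re y_p^*\big(f_n((1-t)x+tx_n)\big)&\geq M_n-\rho_n-6L\sqrt{\rho_n}\\
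&\geq M_n-7L\sqrt{\rho_n}=M_n-\eta_n.
\end{align*}
This completes the induction.

\medskip\noindent\emph{Step 4: passing to the limit.} Let $y^*\in B_{F^*}$ be a weak$^*$ cluster point of $(y_p^*)$. If $x\in\co\{x_k:k\geq n\}$, then $x\in C_{n,p}$ for all large $p$. By \eqref{hull}, $\re y^*(f_n(x))\geq M_n-\eta_n$, and hence
\[
\|g\|\geq\re y^*(g(x))\geq\|g\|-\eta_n-2\|f_n-g\|.
\]
The right-hand side does not depend on $x$ and tends to $\|g\|$. Since $\|g\|\geq1/2$, this forces $\|y^*\|=1$, and $(x_n)$ is convexly norming for $g$.
\end{proof}

The next lemma transfers the information on convex hulls to the bidual. It is due to Davie and Gamelin \cite{DG}. We include their short argument, since we need it for convex sets other than the ball.

\begin{lemma}\label{averaging}
Let $C$ be a bounded convex subset of $E$, let $z$ belong to the weak$^*$ closure of $C$ in $E^{**}$, and let $p$ be a scalar polynomial on $E$. Then $\widetilde p(z)\in\overline{p(C)}$.
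\end{lemma}

\begin{proof}
Write $p=p(0)+\sum_{d=1}^Np_d$, where $p_d$ is $d$-homogeneous with symmetric form $A_d$, and let $R:=\sup_{x\in C}\|x\|$. Fix $m\in\N$. Choose $u_1,\dots,u_m\in C$, one after another, so that
\[
\big|\widetilde A_d(u_{i_1},\dots,u_{i_{j-1}},u_{i_j},z,\dots,z)-\widetilde A_d(u_{i_1},\dots,u_{i_{j-1}},z,z,\dots,z)\big|<\frac1m
\]
whenever $1\leq j\leq d\leq N$ and $i_1<\dots<i_j\leq m$. This is possible because, by \eqref{separate}, the finitely many conditions with $i_j=i$ only require $u_i$ to lie in a certain weak$^*$ neighborhood of $z$.

Summing over $j$ and using the symmetry of $A_d$, we see that
\[
|A_d(u_{i_1},\dots,u_{i_d})-\widetilde p_d(z)|\leq\frac dm
\]
when the indices are distinct. For the other $d$-tuples of indices, of which there are at most $d^2m^{d-1}$, the same difference is at most $2\|A_d\|R^d$. Hence the point $u:=\frac1m\sum_{i=1}^mu_i\in C$ satisfies
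\[
|p(u)-\widetilde p(z)|\leq\frac1m\sum_{d=1}^N\big(d+2d^2\|A_d\|R^d\big).
\]
As $m$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremB}]
The case $P=0$ is trivial, so we may assume that $\|P\|=1$ and $\eps\leq1$. By Proposition \ref{principle}, there is a polynomial $Q$, in the same space as $P$, which satisfies $\|Q-P\|\leq\eps/2$ and has a convexly norming sequence $(x_n)$. Let $y^*\in S_{F^*}$ be as in Definition \ref{convexlynorming}, and let $z\in B_{E^{**}}$ be a weak$^*$ cluster point of $(x_n)$. For every $n$, the point $z$ lies in the weak$^*$ closure of $C_n:=\co\{x_k:k\geq n\}$. Lemma \ref{averaging}, applied to $y^*\circ Q$, gives
\[
\re\langle\widetilde Q(z),y^*\rangle\geq\inf_{x\in C_n}\re y^*(Q(x)),
\]
and the right-hand side tends to $\|Q\|$. Since $|\langle\widetilde Q(z),y^*\rangle|\leq\|\widetilde Q\|=\|Q\|$, we conclude that $\langle\widetilde Q(z),y^*\rangle=\|Q\|$.
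\end{proof}

\begin{remark}\label{ideals}
The perturbation only involves compositions on the right, so Theorem \ref{theoremB} also holds inside ideals of polynomials. More precisely, let $\mathcal I\subseteq\Pol(^NE;F)$ be a Banach space under a norm $\|\cdot\|_{\mathcal I}\geq\|\cdot\|$. Assume that $P\circ S\in\mathcal I$ and $\|P\circ S\|_{\mathcal I}\leq\|P\|_{\mathcal I}$ for all $P\in\mathcal I$ and all operators $S$ on $E$ with $\|S\|\leq1$. If $f\in\mathcal I$, then \eqref{recursion} gives
\[
\|f_n\|_{\mathcal I}\leq\|f\|_{\mathcal I}\qquad\text{and}\qquad\|f_{n+1}-f_n\|_{\mathcal I}\leq2\eps_n\|f\|_{\mathcal I}.
\]
Therefore the elements of $\mathcal I$ whose Aron--Berner extensions attain their supremum norms are $\|\cdot\|_{\mathcal I}$-dense in $\mathcal I$. This applies, for example, to compact, weakly compact, integral and nuclear polynomials.
\end{remark}

We finish with the holomorphic Lindenstrauss theorem.

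\begin{proof}[Proof of Theorem \ref{theoremC}]
Let $f\in\A_u(B_E;F)$ and $\eps>0$. Choose $N\in\N$ and $P\in\Pol_N(E;F)$ with $\|f-P\|<\eps/2$. By Theorem \ref{theoremB}, there is $Q\in\Pol_N(E;F)$ such that $\|Q-P\|<\eps/2$ and $\widetilde Q$ attains its norm. Then $\|f-Q\|<\eps$.
\end{proof}

\end{document}
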